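\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Problem}{Problem}
\theoremstyle{remark}
\newtheorem*{Remarks}{Remarks}
\newtheorem*{Example}{Example}

\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\inc}{\operatorname{inc}}
\newcommand{\dec}{\operatorname{dec}}
\newcommand{\GF}{\operatorname{GF}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ty}[1]{\mathit{#1}}

\begin{document}

\title[Brackets and chains in fillings]
{Brackets, and the symmetry of chains in fillings of Ferrers shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krattenthaler proved that the lengths of the longest increasing and the
longest decreasing chain in fillings of a Ferrers shape can be interchanged
without changing the number of fillings. We give a short, self-contained
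proof of this theorem in all three of its forms: for fillings with at most
one $1$ in each row and column, for $0$-$1$-fillings, and for arbitrary
fillings. It uses no tableaux, no insertion or growth algorithm, and neither
Schensted's nor Greene's theorem. From three elementary lemmas on words we
deduce that attaching a short column to a shape has the same effect on the
generating function for fillings whether it is attached on the left or on
the right. Hence a Ferrers shape and its mirror image have the same
generating function, and this is the theorem. The argument keeps track of
all row and column sums, and it applies to moon polyominoes as well.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Krat}, Krattenthaler showed that increasing and decreasing chains
play symmetric roles in the enumeration of fillings of a Ferrers shape. His
Theorem~3 concerns fillings with at most one $1$ in each row and column. It
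contains the symmetry of crossings and nestings in set partitions due to
Chen, Deng, Du, Stanley and Yan \cite{CDDSY}, and also the key proposition
of Backelin, West and Xin \cite{BWX} on pattern avoidance. His Theorem~13
extends the symmetry to arbitrary fillings and to unrestricted
$0$-$1$-fillings. Our aim is to prove both theorems from scratch, by one
short argument.

The proofs in \cite{CDDSY,Krat} encode a filling by a sequence of
partitions, conjugate the partitions, and decode. For this one has to
construct a correspondence of Robinson--Schensted type, invert it, and show
that it translates chain lengths into the first rows and columns of the
partitions, which is the content of the theorems of Schensted \cite{Sche}
and Greene \cite{Gree}. For Theorem~13 of \cite{Krat}, these facts must be
carried over to four variants of the correspondence. Rubey \cite{Rube}
proved more general results, on permuting the columns of a moon polyomino,
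by adding jeu de taquin and promotion to these tools; see \cite{JoLi} for a
piecewise-linear version.

We need no correspondence at all. In Section~\ref{sec:brack} we match the
letters $i+1$ and $i$ of a word like brackets, and we observe that the
unmatched letters can be rewritten without changing the lengths of the
longest monotone subwords. In Section~\ref{sec:trunc} we consider sets of
words which are closed under such rewriting. Discarding the words with long
monotone subwords from such a set turns out to be a linear operation on its
generating function. As we explain in Section~\ref{sec:fill}, the fillings
of a shape form such a set, and attaching a column amounts to a
multiplication followed by this linear operation. Since polynomials commute,
the side on which the column is attached is irrelevant. Krattenthaler's
theorems, restated here as Theorems~\ref{thm:main} and \ref{thm:rook},
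follow by reflection. Section~\ref{sec:far} says what the method leaves
open.

The ingredients are not new, and we prove them only so that the reader can
see the entire argument. The bracketing is that of Lascoux and
Sch\"utzenberger \cite{LaSc}; today it is known as the crystal structure on
words. Lemma~\ref{lem:inv} is a special case of the invariance of Greene's
statistics under crystal operations, of which van Leeuwen \cite{Leeu} gave a
direct proof. Lemma~\ref{lem:latt} is an easy special case of Schensted's
theorem. Lemma~\ref{lem:exp} is the character formula for crystals, and we
prove it by the cancellation which Remmel and Shimozono \cite{ReSh} used for
the Littlewood--Richardson rule, arranged with alternants as by Stembridge
\cite{Stem}. The idea of comparing a shape with its mirror image by
rearranging columns comes from Jonsson \cite{Jons}, from
\cite[Sec.~5]{Krat}, and from Rubey \cite{Rube}, whose work is the closest
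to ours. What I have not found in the literature is the combination of these
ingredients into the recurrence \eqref{eq:rec}, which takes the place of the
bijections.

\section{Brackets}\label{sec:brack}

This section contains the two facts on monotone subwords that we require.

A {\it word\/} is a finite sequence of integers, its {\it letters}. A
{\it subword\/} is a subsequence, a {\it factor\/} is a subsequence of
consecutive letters, and a {\it suffix\/} is a final factor. We write
$\inc(w)$ for the length of a longest weakly increasing subword of $w$, and
$\dec(w)$ for the length of a longest strictly decreasing subword. For a set
$I$ of integers, $w|_I$ is the subword of all letters belonging to $I$.

Fix an integer $i$. Regard each letter $i+1$ of $w$ as an opening bracket
and each letter $i$ as a closing bracket, and match the brackets in the
usual way. That is, the partner of a letter $i+1$ is the last letter of the
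shortest factor which starts with it and contains equally many $i$'s and
$(i+1)$'s, if there is such a factor. The positions of two partners form an
{\it $i$-pair}. Letters $i$ and $i+1$ without a partner are {\it free}. For
example, for $i=1$ the free letters are the underlined ones in
$$
\underline1\;2\;3\;1\;\underline1\;\underline2\;2\;1\;\underline2.
$$
We use two familiar properties of brackets.

\begin{enumerate}
\item[(P1)] From left to right, the free letters read $i^p(i+1)^q$ for some
$p,q\ge0$. No free letter lies between two partners.
\item[(P2)] The $i$-pairs of a factor of $w$ are those $i$-pairs of $w$
which lie inside the factor.
\end{enumerate}

We write $w\sim_i w'$ if $w'$ arises from $w$ by rewriting its free letters
$i^p(i+1)^q$, in their positions, as $i^{p'}(i+1)^{q'}$ with $p'+q'=p+q$. By
(P1), this neither destroys nor creates a pair. Thus $w\sim_i w'$ holds if
and only if the two words have the same length, the same $i$-pairs, and the
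same letters other than $i$ and $i+1$ in the same positions. In particular,
$\sim_i$ is an equivalence relation. This description and (P2) give a third
property.

\begin{enumerate}
\item[(P3)] Let $w\sim_i w'$. If $v$ and $v'$ are factors of $w$ and $w'$
occupying the same positions, then $v\sim_i v'$. If $i,i+1\in I$, then
$w|_I\sim_i w'|_I$.
\end{enumerate}

\begin{Lemma}\label{lem:inv}
If $w\sim_i w'$, then $\inc(w)=\inc(w')$ and $\dec(w)=\dec(w')$.
\end{Lemma}

\begin{proof}
Suppose first that $w$ has no letters other than $i$ and $i+1$. Let it have
length $n$ and $r$ pairs. Then $\dec(w)=2$ if $r>0$, and
$\dec(w)=\min\{1,n\}$ otherwise. We claim that $\inc(w)=n-r$. A weakly
increasing subword misses at least one letter of each pair. Conversely, cut
$w$ just after its last free $i$ (at the beginning if there is none), and
take the $i$'s before the cut and the $(i+1)$'s after it. By (P1), this
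subword contains all free letters and one letter of each pair. So both
statistics depend only on $n$ and $r$, which are the same for $w'$.

In general, consider a weakly increasing or strictly decreasing subword of
$w$. If it has no terms $i$ or $i+1$, it is also a subword of $w'$.
Otherwise these terms are consecutive in it. Let $v$ be the shortest factor
of $w$ containing them, and let $v'$ be the factor of $w'$ in the same
positions. By (P3) and the first case, $v'|_{\{i,i+1\}}$ has an equally long
subword of the same kind. Substituting it for those terms, we obtain a
subword of $w'$ of the same kind and length as the original one. The roles
of $w$ and $w'$ can be exchanged, so the lemma follows.
\end{proof}

Next let $I$ be a finite interval of integers. Here and in
Section~\ref{sec:trunc} we write $I=\{1,2,\dots,h\}$; everything is
transferred to other intervals by shifting all letters. We call $w$ a
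{\it lattice word\/} (with respect to $I$) if each suffix of $w$ contains at
least as many $i$'s as $(i+1)$'s, for $1\le i<h$. In that case the
multiplicities of $1,2,\dots,h$ in $w$ form a partition
$\la(w)=(\la_1,\dots,\la_h)$. The number of non-zero parts of a partition
$\la$ is denoted by $\ell(\la)$.

\begin{Lemma}\label{lem:latt}
If $w$ is a lattice word and $\la=\la(w)$, then $\inc(w|_I)=\la_1$ and
$\dec(w|_I)=\ell(\la)$.
\end{Lemma}

\begin{proof}
The $1$'s form a weakly increasing subword of length $\la_1$. Conversely,
let $a_1\le\dots\le a_k$ be a subword of $w|_I$. We show by descending
induction on $j$ that the suffix starting at the term $a_j$ contains at
least $k-j+1$ letters of value $a_j$. This is clear for $j=k$. For $j<k$,
the suffix starting at $a_{j+1}$ contains at least $k-j$ letters of value
$a_{j+1}$. By the lattice condition it contains at least as many of value
$a_j$, and the term $a_j$ itself is one more. For $j=1$ we get
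$k\le\la_{a_1}\le\la_1$.

The letters occurring in $w|_I$ are $1,2,\dots,\ell(\la)$, so
$\dec(w|_I)\le\ell(\la)$. By the lattice condition, each letter $i+1\ge2$ of
$w|_I$ has a letter $i$ somewhere to its right. Hence
$\ell(\la),\dots,2,1$ is a subword.
\end{proof}

\section{Truncation of generating functions}\label{sec:trunc}

We now determine what bounds on $\inc$ and $\dec$ do to a generating
function.

For a word $w=w_1w_2\dots w_n$ put $x^w=x_{w_1}x_{w_2}\cdots x_{w_n}$, where
the $x_j$ are commuting variables. For a finite set $W$ of words put
$\GF(W)=\sum_{w\in W}x^w$. We say that $W$ is {\it $I$-closed\/} if it is a
union of $\sim_i$-classes for every $i$ with $i,i+1\in I$.

Let the symmetric group $\mathfrak S_h$ permute $x_1,\dots,x_h$ and fix the
other variables, and let
$$
\mathcal A(f)=\sum_{\sigma\in\mathfrak S_h}\sgn(\sigma)\,\sigma(f).
$$
For a partition $\la=(\la_1,\dots,\la_h)$, zero parts being allowed, we
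abbreviate $\prod_{j=1}^hx_j^{\la_j+h-j}$ by $x^{\la+\de}$, and we write
$x^\de$ if all parts are zero. The {\it Schur polynomial\/} $S_\la$ in
$x_1,\dots,x_h$ is defined by
$$
S_\la=\mathcal A(x^{\la+\de})/\mathcal A(x^\de).
$$
The only monomial of $\mathcal A(x^{\la+\de})$ whose exponents strictly
decrease is $x^{\la+\de}$. Therefore the $S_\la$ are linearly independent
over the ring $R$ of integer polynomials in the variables $x_j$,
$j\notin I$. We need no other property of them.

\begin{Lemma}\label{lem:exp}
If $W$ is a finite $I$-closed set of words, then
\begin{equation}\label{eq:exp}
\GF(W)=\sum_{\substack{w\in W\\ w\text{ \rm lattice word}}}
S_{\la(w)}\;x^{w|_{\mathbb Z\setminus I}}.
\end{equation}
\end{Lemma}

\begin{proof}
The generating function of a $\sim_i$-class is symmetric in $x_i$ and
$x_{i+1}$: each pair contributes $x_ix_{i+1}$, and the free letters
contribute $\sum_{p'+q'=p+q}x_i^{p'}x_{i+1}^{q'}$. Hence $\GF(W)$ is
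symmetric in $x_1,\dots,x_h$, and so
$$
\mathcal A(x^\de)\GF(W)=\sum_{w\in W}\mathcal A(x^\de x^w).
$$
After division by $\mathcal A(x^\de)$, the lattice words give the right-hand
side of \eqref{eq:exp}. It remains to show that the other terms cancel.

Let $w\in W$ be a non-lattice word, and let $z$ be its shortest suffix which
contains more $(i+1)$'s than $i$'s for some $i$ with $1\le i<h$. By
minimality, $z$ consists of a letter $i+1$ followed by a lattice word $z_0$
with equally many $i$'s and $(i+1)$'s. In particular, $z$ determines $i$.
Since $z_0$ is a lattice word, each of its $(i+1)$'s has a partner in $z_0$,
and these partners exhaust its $i$'s. Thus the first letter of $z$ is the
last free letter of $w$, and the free letters of $w$ read $i^p(i+1)^q$ with
$q\ge1$. Let $w^*\in W$ arise by rewriting them as
$$
i^{q-1}(i+1)^{p+1}.
$$
The last free letter is still $i+1$, so the suffix $z$ is unchanged. It
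follows that $w\mapsto w^*$ is an involution on the non-lattice words of
$W$. If $w$ has $r$ $i$-pairs, the exponents of $x_i$ and $x_{i+1}$ in
$x^\de x^w$ are
$$
h-i+r+p\quad\text{and}\quad h-i+r+q-1,
$$
and passing to $w^*$ interchanges them. Consequently
$\mathcal A(x^\de x^{w^*})=-\mathcal A(x^\de x^w)$. The sum over the
non-lattice words is therefore equal to its own negative.
\end{proof}

Fix integers $s,t\ge0$. On the $R$-span of the $S_\la$ we define the
$R$-linear {\it truncation\/} $T_I$ by
$$
T_I(S_\la)=\begin{cases}
S_\la&\text{if $\la_1\le s$ and $\ell(\la)\le t$,}\\
0&\text{otherwise.}
\end{cases}
$$

\begin{Theorem}\label{thm:trunc}
Let $W$ be a finite $I$-closed set of words, and let
$$
W'=\{w\in W:\inc(w|_I)\le s,\ \dec(w|_I)\le t\}.
$$
Then $W'$ is $I$-closed, and $\GF(W')=T_I\big(\GF(W)\big)$.
\end{Theorem}

\begin{proof}
The set $W'$ is $I$-closed by (P3) and Lemma~\ref{lem:inv}. By
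Lemma~\ref{lem:latt}, its lattice words are those lattice words $w\in W$ for
which $\la=\la(w)$ satisfies $\la_1\le s$ and $\ell(\la)\le t$. Now compare
\eqref{eq:exp} for $W$ and for $W'$.
\end{proof}

\section{Chains in fillings}\label{sec:fill}

In this section we apply Theorem~\ref{thm:trunc} to fillings, one column at
a time.

We number rows from bottom to top, and we describe a column of cells by the
interval of its row numbers. Let
$I_1\supseteq I_2\supseteq\dots\supseteq I_m$ be finite non-empty intervals.
Let $M_0$ be the empty shape, and let $M_k$ arise from $M_{k-1}$ by
attaching the column $I_k$ either on the left or on the right. The shapes
obtained in this way are the {\it moon polyominoes}. If all intervals start
at $1$, then attaching always on the right produces a {\it Ferrers shape\/}
in French notation, and attaching always on the left produces its mirror
image.

A {\it filling\/} assigns a non-negative integer to each cell. A
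{\it chain\/} is a sequence of distinct cells with non-zero entries, all
lying in some rectangle contained in the shape. As in \cite{Krat}, the type
of a chain consists of two letters which say how each cell is placed
relative to its predecessor. The first letter is $N$ or $n$ for weakly or
strictly above, and $S$ or $s$ for weakly or strictly below. The second is
$E$ or $e$ for weakly or strictly to the right. The {\it length\/} of a
chain is the sum of its entries for the types $\ty{NE}$ and $\ty{SE}$, and
the number of its cells for all other types. The name of a type also denotes
the maximal length of a chain of that type in a given filling.

\subsection{Fillings as words}

Prescribe the sum $c_k$ of the entries in the column $I_k$, for every $k$.
We record an entry $e$ in row $j$ by $e$ copies of the letter $j$, and we
distinguish two cases.

\begin{enumerate}
\item[(A)] For arbitrary fillings, we read each column from bottom to top.
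The fillings of the column $I_k$ then correspond to the weakly increasing
words of length $c_k$ with letters in $I_k$.
\item[(B)] For $0$-$1$-fillings, we read each column from top to bottom. The
fillings of the column $I_k$ then correspond to the strictly decreasing
words of length $c_k$ with letters in $I_k$.
\end{enumerate}

In either case, let $V_k$ be this set of words. The {\it word of a
filling\/} is the concatenation of the words of its columns, from left to
right. Since the $c_k$ are fixed, this word $w$ determines the filling, and
the exponent of $x_j$ in $x^w$ is the sum of row $j$.

Consider the word $v$ of the part of a filling which lies in a rectangle
contained in the shape. In Case~(A), the letters of a weakly increasing
subword of $v$ come from an $\ty{NE}$-chain, and all the letters of an
$\ty{NE}$-chain form such a subword. A strictly decreasing subword has at
most one letter from each column, so these subwords give precisely the
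$\ty{se}$-chains. In Case~(B), it is the weakly increasing subwords which
have at most one letter from each column. They are the $\ty{Ne}$-chains,
while the strictly decreasing subwords are the $\ty{sE}$-chains.

We call a filling {\it admissible\/} if $\inc(v)\le s$ and $\dec(v)\le t$
for the word $v$ of every rectangle contained in the shape. By the above,
this means
\begin{equation}\label{eq:adm}
\ty{NE}\le s,\ \ty{se}\le t\ \text{ in Case (A)},\qquad
\ty{Ne}\le s,\ \ty{sE}\le t\ \text{ in Case (B)}.
\end{equation}

\subsection{Attaching a column}

Let $W_k$ be the set of words of the admissible fillings of $M_k$ with the
prescribed column sums. The set $W_0$ consists of the empty word.

\begin{Theorem}\label{thm:rec}
In both cases, and for $k=1,2,\dots,m$, the set $W_k$ is $I_k$-closed, and
\begin{equation}\label{eq:rec}
\GF(W_k)=T_{I_k}\big(\GF(V_k)\cdot\GF(W_{k-1})\big).
\end{equation}
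In particular, $\GF(W_m)$ does not depend on the sides on which the columns
are attached.
\end{Theorem}

\begin{proof}
Among the words of length $c_k$ with letters in $I_k$, the set $V_k$ is
defined by $\dec\le1$ in Case~(A) and by $\inc\le1$ in Case~(B). So it is
$I_k$-closed by Lemma~\ref{lem:inv}. The set $W_{k-1}$ is $I_k$-closed as
well: trivially if $k=1$, and otherwise by induction, because
$I_k\subseteq I_{k-1}$. Let $U$ be the set of concatenations $V_kW_{k-1}$ or
$W_{k-1}V_k$, according to the side on which the new column is attached. By
(P3), $U$ is $I_k$-closed. For either side we have
$\GF(U)=\GF(V_k)\cdot\GF(W_{k-1})$.

Every column of $M_k$ contains the rows in $I_k$, so these rows form a
rectangle. For a filling with word $w$, this rectangle has the word
$w|_{I_k}$. Any rectangle in $M_k$ which meets the new column lies inside
this one, and any other rectangle lies in $M_{k-1}$. Hence
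$$
W_k=\{w\in U:\inc(w|_{I_k})\le s,\ \dec(w|_{I_k})\le t\},
$$
and Theorem~\ref{thm:trunc} applies.
\end{proof}

\begin{Example}
Take columns of heights $3,3,3,2$, all starting in row $1$ and all with sum
$1$, and let $s=t=2$. Three steps of \eqref{eq:rec} give
$2S_{21}(x_1,x_2,x_3)$. The fourth gives
$$
2S_{22}+4S_{21}\,x_3+2(S_2+S_{11})\,x_3^2,
$$
with Schur polynomials in $x_1,x_2$. The coefficient of $x_1^2x_2x_3$ is
$4$. It counts the words $1321$, $2131$, $2311$, $3121$ if the short column
is on the right, and the words $1213$, $1231$, $2131$, $2311$ if it is on
the left.
\end{Example}

\subsection{Consequences for Ferrers shapes}

We use the notation of \cite{Krat}. The symbol $N^*(F;n;\dots)$ stands for
the number of fillings of $F$ whose entries sum to $n$ and whose longest
chains have the indicated lengths. The symbol $N^{01}(F;n;\dots)$ counts
only $0$-$1$-fillings, and $N(F;n;\dots)$ counts only $0$-$1$-fillings with
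at most one $1$ in each row and column.

\begin{Theorem}[{\cite[Theorem~13]{Krat}}]\label{thm:main}
Let $F$ be a Ferrers shape, let $n\ge0$, and let $s,t\ge1$. Then
\begin{align}
N^*(F;n;\ty{NE}=s,\ty{se}=t)&=N^*(F;n;\ty{ne}=t,\ty{SE}=s),
\label{eq:main1}\\
N^{01}(F;n;\ty{nE}=s,\ty{Se}=t)&=N^{01}(F;n;\ty{Ne}=t,\ty{sE}=s).
\label{eq:main2}
\end{align}
Both identities remain true if all row and column sums are prescribed.
\end{Theorem}

\begin{proof}
Prescribe the row and column sums, and let $s,t\ge0$ for the moment. The
shape $F$ and its mirror image are built from the same columns. By
Theorem~\ref{thm:rec}, they have equally many admissible fillings with the
prescribed sums, each column keeping its own sum.

Now reflect the fillings of the mirror image back to $F$. If we reflect a
chain and reverse the order of its cells, its length and the second letter
of its type are preserved, while the first letter changes according to
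$N\leftrightarrow S$ and $n\leftrightarrow s$. In view of \eqref{eq:adm}, we
obtain, for fillings of $F$ with the prescribed sums,
\begin{align*}
\#\{\ty{NE}\le s,\ \ty{se}\le t\}&=\#\{\ty{SE}\le s,\ \ty{ne}\le t\}
&&\text{in Case (A)},\\
\#\{\ty{Ne}\le s,\ \ty{sE}\le t\}&=\#\{\ty{Se}\le s,\ \ty{nE}\le t\}
&&\text{in Case (B)}.
\end{align*}
Taking differences in $s$ and in $t$ replaces the upper bounds by exact
values. This gives the refined form of \eqref{eq:main1} and, after
exchanging the names $s$ and $t$, that of \eqref{eq:main2}. Finally, we sum
over all choices of row and column sums with total $n$.
\end{proof}

\begin{Theorem}[{\cite[Theorem~3]{Krat}}]\label{thm:rook}
Let $F$ be a Ferrers shape, let $n\ge0$, and let $s,t\ge1$. Then
$$
N(F;n;\ty{NE}=s,\ty{SE}=t)=N(F;n;\ty{NE}=t,\ty{SE}=s).
$$
The identity remains true if the sets of non-empty rows and columns are
prescribed.
\end{Theorem}

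\begin{proof}
Use the refined form of \eqref{eq:main1} with all row and column sums equal
to $0$ or $1$. For such fillings, $\ty{ne}=\ty{NE}$ and $\ty{se}=\ty{SE}$.
\end{proof}

\begin{Remarks}
(1) For triangular shapes, the fillings in Theorem~\ref{thm:rook} encode set
partitions, and the empty rows and columns mark the minimal and maximal
elements of the blocks; see \cite[Sec.~3]{Krat}. So the main theorem of
\cite{CDDSY} is included.

(2) The proof of Theorem~\ref{thm:main} applies word for word to every moon
polyomino, since the mirror image of $M_m$ is obtained by attaching each
column on the opposite side. This extension, like the invariance under
rearranging columns, goes back to Rubey \cite{Rube}.
\end{Remarks}

\section{How far do brackets go?}\label{sec:far}

The partitions of \cite{Krat} can be recovered from \eqref{eq:rec}. By the
Pieri rules, multiplication by $\GF(V_k)$ adds a horizontal strip in
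Case~(A) and a vertical strip in Case~(B). By the branching rule, passing
from $I_{k-1}$ to $I_k$ removes one horizontal strip for each lost row. The
truncation confines the partitions to a box. Our proof is short because it
never carries out this expansion. The price is that it proves equalities of
numbers and, unlike \cite{Krat,Rube}, does not produce an explicit
bijection.

In particular, we have not reproved the variants for symmetric fillings in
the last section of \cite{Krat}, which are derived there from a symmetry of
the bijection. Rewriting free letters does not preserve the symmetry of a
filling, so an additional idea is required.

\begin{Problem}
Find an equally short proof of the analogue of Theorem~\ref{thm:rook} for
symmetric fillings of a self-conjugate Ferrers shape.
\end{Problem}

Guo and Poznanovi\'c \cite{GuPo}, and Bloom and Saracino \cite{BlSa}, used
$K$-theoretic tableau algorithms to treat $\ty{ne}$-chains and
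$\ty{se}$-chains simultaneously, for $0$-$1$-fillings with at most one $1$
in each column. Lemma~\ref{lem:inv} fails for strictly increasing subwords,
as $11\sim_1 12$ shows.

\begin{Problem}
Is there an analogue of Theorem~\ref{thm:trunc} for strictly increasing and
strictly decreasing subwords which implies the results of
{\em\cite{BlSa,GuPo}}?
\end{Problem}

\end{document}
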